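# Marked families and the Hilbert scheme, by division and Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertone, Cioffi and Roggero proved that the non-homogeneous marked bases over a quasi-stable ideal, with degree bound $m$, are parameterized by an explicit affine scheme. This scheme carries a flat projective family and is locally closed in a Hilbert scheme. It is open there once $m$ is at least the satiety minus one. We give a short, self-contained proof over $\mathbb Z$, with the same equations and the same bound. It uses no Gotzmann regularity, Macaulay growth estimate, Grassmannian or sheaf cohomology. Openness holds because flatness forces a certain ideal of coefficients to equal its own square.

## 1. Introduction

### Previous work

Homogeneous marked families over strongly stable ideals were introduced by Cioffi and Roggero [CR] and developed in [BCLR, BLR]. Lella and Roggero [LR] treated them functorially and embedded them in Hilbert schemes. Ceria, Mora and Roggero [CMR] extended homogeneous marked bases to quasi-stable ideals.

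The theorem proved here is the main result of Bertone, Cioffi and Roggero [BCR]. Their proof has three layers.

1. It imports the homogeneous rewriting theory of [CMR] and develops an affine one, with a further double induction to bound the degrees of normal forms.
2. It compares the two theories through a saturation theorem, which rests on a lemma of Bayer and Stillman and on Seiler's theory of Pommaret bases [S].
3. It embeds the Hilbert functor in a Grassmannian, in the degree given by the Gotzmann number, and identifies one chart using Macaulay's growth estimate [BCR, Lemma 6.12].

The third layer follows [LR]. The later extension to Quot schemes [ABRS] also works inside a Grassmannian, and the recent paper [BCOS] quotes the embedding theorem from [BCR]. I know of no earlier proof that avoids this layer.

### What is new

The main new step is Proposition 4, which replaces the third layer by two applications of Nakayama's lemma. Suppose one fibre of a flat family has a marked basis. The first application shows that the standard monomials span the affine coordinate ring of the family near that fibre. By flatness, the ideal $\mathfrak c$ generated by the coefficients of all relations among these monomials satisfies $\mathfrak c=\mathfrak c^2$. The second application shows that $\mathfrak c$ vanishes near the fibre. No ranks are compared, and the degree in which we work may depend on the family. This is why no growth or regularity bound is needed.

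The first two layers reduce to one division lemma and its corollary, Lemma 2. That corollary gives the degree bound, the homogenization theorem and the spanning statement above.

The elementary ingredients are known, and are proved again in full. Lemma 1 is Janet–Pommaret division, with the lexicographic descent of [BCLR, CMR] and an induction on variables as in [LR, §1]. Lemma 3 uses the idea of [BCR, Lemma 5.3]. Flatness is deduced from freeness, as in [LR, §1]. The identity $\mathfrak c=\mathfrak c^2$ is a classical property of pure submodules of free modules. Kudo and Yokoyama [KY, Appendix A] study marked families over local rings under a different hypothesis, equality of Hilbert functions.

## 2. The theorem

Rings are commutative and Noetherian. For a ring $A$ and $n\ge1$, put
$$R=R_A=A[x_1,\dots,x_n],\qquad S=S_A=A[x_0,\dots,x_n],\qquad x_0<x_1<\dots<x_n .$$
Angle brackets denote $A$-linear span. For a monomial $u\neq1$, let $\min u$ be the smallest variable dividing $u$.

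### Marked sets

Let $\mathfrak b$ be a proper monomial ideal of $R$ or $S$. Let $N(\mathfrak b)$ be the set of monomials outside $\mathfrak b$, and let
$$P(\mathfrak b)=\{\text{monomials }p\in\mathfrak b:\ p/\min p\notin\mathfrak b\}$$
be its *Pommaret basis*. A monomial $w$ is *multiplicative* for $p$ if all its variables are $\le\min p$.

Every monomial of $\mathfrak b$ is uniquely a product $wp$ with $p\in P(\mathfrak b)$ and $w$ multiplicative for $p$. Indeed, write its variables in non-increasing order. Then $p$ must be the shortest initial segment that lies in $\mathfrak b$.

A *marked set* on $\mathfrak b$ is a family $G=\{f_p=p-\tau_p\}_{p\in P(\mathfrak b)}$ with $\tau_p\in\langle N(\mathfrak b)\rangle$. Its *remainder* is the $A$-linear map defined by
$$\operatorname{rem}(v)=v\quad(v\in N(\mathfrak b)),\qquad \operatorname{rem}(wp)=\operatorname{rem}(w\tau_p)\quad(w\text{ multiplicative for }p). \tag{2.1}$$
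Lemma 1 shows that this recursion terminates.

### The marked functor

Fix an integer $m\geq0$ and a proper *quasi-stable* monomial ideal $\mathfrak j\subset R$. Thus, for each monomial $u\in\mathfrak j$ and each $x_i>\min u$, some $x_i^su/\min u$ lies in $\mathfrak j$. (The unit ideal gives only the empty subscheme.) Put
$$N=N(\mathfrak j),\qquad P=P(\mathfrak j),\qquad F=\langle N\rangle,\qquad F_t=F\cap R_{\le t},\qquad J=\mathfrak jS .$$
Let $\chi$ be the Hilbert polynomial of $S/J$, so $\chi(t)=\operatorname{rank}F_t$ for large $t$. The *satiety* $\rho$ is the least integer $\ge0$ such that $\mathfrak j$ and $\mathfrak j^{\rm sat}=\mathfrak j:(x_1,\dots,x_n)^\infty$ agree in all degrees $\ge\rho$.

The set $P$ is finite. To see this, let $D$ bound the exponents in the generators of $\mathfrak j$, and let $v=p/\min p$ with $p\in P$. For each $x_i\ge\min p$, some $x_i^sv$ lies in $\mathfrak j$ while $v$ does not. So the exponent of $x_i$ in $v$ is less than $D$. No other variables occur in $v$.

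For an ideal $I\subseteq R$, write $I_{\le t}=I\cap R_{\le t}$, and let $I^h\subseteq S$ be its homogenization. Define
$$\mathrm{Mf}_m(A)=\{\text{ideals }I\subseteq R:\ R_{\le t}=I_{\le t}\oplus F_t\ \text{ for all }t\ge m\}.$$
A marked set on $\mathfrak j$ is *$m$-marked* if $\deg\tau_p\le\max(m,\deg p)$ for all $p$. Consider the conditions

- **(E1)** $\operatorname{rem}(x_if_p)=0$ for all $p$ and all $x_i>\min p$;
- **(E2)** $\operatorname{rem}(u)\in F_m$ for all monomials $u\in\mathfrak j\setminus P$ of degree $\le m$.

The *generic* $m$-marked set has $\tau_p=\sum C_{p,v}v$, summed over $v\in N$ of degree $\le\max(m,\deg p)$. Here the $C_{p,v}$ are finitely many indeterminates. Let $\mathfrak U\subseteq\mathbb Z[C]$ be generated by the coefficients that (E1) and (E2) require to vanish for this set. Put $M_m=\operatorname{Spec}\mathbb Z[C]/\mathfrak U$.

Finally, let $\mathrm{Hilb}^n_\chi(A)$ be the set of closed subschemes of $\mathbb P^n_A$ that are flat over $A$ and whose fibres have Hilbert polynomial $\chi$.

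**Theorem.**

1. **Equations.** The map $G\mapsto(G)$ is a bijection from the $m$-marked sets satisfying (E1) and (E2) onto $\mathrm{Mf}_m(A)$. Extension of scalars makes $\mathrm{Mf}_m$ a functor, and $M_m$ represents it.

2. **Homogenization.** The map $I\mapsto I^h_{\ge m}$ is a bijection from $\mathrm{Mf}_m(A)$ onto the set of homogeneous ideals $H$ with $S=H\oplus\langle N(J_{\ge m})\rangle$. The ideal $I^h_{\ge m}$ has saturation $I^h$. It is generated by the polynomials $u-\operatorname{rem}(u)$, homogenized to degree $\max(m,\deg u)$, where $u$ runs over $P$ and the monomials of $\mathfrak j_{\le m}$.

3. **Flatness.** For $I\in\mathrm{Mf}_m(A)$, the scheme $X_I=\operatorname{Proj}S/I^h$ is flat over $A$, and its formation commutes with base change. The rule $I\mapsto X_I$ makes $\mathrm{Mf}_m$ a subfunctor of $\mathrm{Hilb}^n_\chi$.

4. **Embedding.** For $m\ge\rho-1$, this subfunctor is open and independent of $m$. For all $m\le r$, the functor $\mathrm{Mf}_m$ is closed in $\mathrm{Mf}_r$. Hence $M_m$ is a locally closed subscheme of the Hilbert scheme, and is open if $m\ge\rho-1$.

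Restricting to algebras over a field gives the statements of [BCR]. Part 1 gives their Theorems 5.1 and 6.6, and part 2 gives Theorem 4.10 and Proposition 6.8. Parts 3 and 4 give Theorem 6.14 and Propositions 6.7 and 6.13.

### Textbook facts used

The first two are in [M, §§2 and 7], and the third is in [H, II.5].

- **Nakayama.** Let $Q$ be a finitely generated $A$-module. If $Q=\mathfrak cQ$ for an ideal $\mathfrak c$, then some element of $1+\mathfrak c$ kills $Q$. If $Q\otimes_AL=0$ for a homomorphism $A\to L$ to a field, then some element outside its kernel kills $Q$.
- **Flat modules.** A direct limit of free modules is flat. If $E/Z$ is flat, then $Z/\mathfrak cZ\to E/\mathfrak cE$ is injective for every ideal $\mathfrak c$; that is, $Z\cap\mathfrak cE=\mathfrak cZ$.
- **Proj.** Every closed subscheme of $\mathbb P^n_A$ is defined by a homogeneous ideal. Two such ideals define the same subscheme exactly when they agree in all large degrees.

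The existence of the Hilbert scheme is needed only to state the last sentence of the theorem.

## 3. Three lemmas

**Lemma 1 (division).** Let $T$ be $R$ or $S$, and let $\mathfrak b\subset T$ be a proper monomial ideal. For a marked set $G$ on $\mathfrak b$, let $W_G$ be the span of the products $wf_p$ with $w$ multiplicative for $p$.

(a) The recursion (2.1) terminates. We have $T=W_G\oplus\langle N(\mathfrak b)\rangle$, and $\operatorname{rem}$ is the projection onto the second summand.

(b) $W_G=(G)$ if and only if (E1) holds.

(c) An ideal $I$ with $T=I\oplus\langle N(\mathfrak b)\rangle$ contains exactly one marked set $G$ on $\mathfrak b$, and $I=W_G=(G)$.

*Proof.* (a) Well-order the monomials lexicographically, comparing exponents of $x_n$ first, then of $x_{n-1}$, and so on. Suppose that $v\in N(\mathfrak b)$ and $wv=w'p'$, with $w'$ multiplicative for $p'\in P(\mathfrak b)$. We claim that $w'<w$.

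Let $x_k=\min p'$. If $w\le w'$, then $w$ contains no variable above $x_k$, and its exponent of $x_k$ is at most that of $w'$. Comparing the exponents of $x_k,\dots,x_n$ in $wv=w'p'$ gives $p'\mid v$. This is impossible, so the claim holds.

Induction on $w$ therefore defines $\operatorname{rem}(wp)$, and shows that
$$wp-\operatorname{rem}(wp)=wf_p+\bigl(w\tau_p-\operatorname{rem}(w\tau_p)\bigr)\in W_G .$$
By (2.1), $\operatorname{rem}$ kills $W_G$ and fixes $\langle N(\mathfrak b)\rangle$. This proves (a).

(b) By (a), condition (E1) says that $x_if_p\in W_G$ for $x_i>\min p$, so it is necessary. Assuming it, we prove $x_iW_G\subseteq W_G$ by induction on $i$. Take a generator $wf_p$. If $x_i\le\min p$, then $x_iw$ is multiplicative for $p$. Otherwise all variables of $w$ are smaller than $x_i$, so $w(x_if_p)\in wW_G\subseteq W_G$ by induction.

(c) We have $p-\tau_p\in I$ exactly when $\tau_p$ is the projection of $p$ along $I$. For this marked set, $W_G\subseteq(G)\subseteq I$. Both $W_G$ and $I$ are complements of $\langle N(\mathfrak b)\rangle$, so they are equal. ∎

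Each rewriting step $wp\to w\tau_p$ changes a polynomial by an element of $W_G$. So every complete reduction of $f$ in the sense of [BCR] ends at $\operatorname{rem}(f)$, and our equations $\mathfrak U$ are theirs.

We next fix notation for dehomogenizing. Setting $x_0=1$ identifies $S_t$ with $R_{\le t}$, and the degree $t$ part of $\langle N(J)\rangle$ with $F_t$. For a homogeneous ideal $H\subseteq S$, let $\bar H_t\subseteq R_{\le t}$ be the image of $H_t$. These modules increase with $t$, and their union is an ideal $\bar H\subseteq R$. For $H=I^h$ we have $\bar H_t=I_{\le t}$.

Membership of a monomial in $J$ does not depend on its exponent of $x_0$. Hence, for $r\ge0$,
$$P(J_{\ge r})=\{\text{monomials of }J\text{ of degree }r\}\ \cup\ \{p\in P:\deg p>r\}. \tag{3.1}$$

**Lemma 2 (going up).** Let $H\subseteq S$ be a homogeneous ideal and let $r\ge0$. Suppose that
$$R_{\le r}=\bar H_r+F_r,\qquad p\in\bar H_{\deg p}+F_{\deg p}\ \text{ for all }p\in P\text{ with }\deg p>r .$$
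Then $R_{\le t}=\bar H_t+F_t$ for all $t\ge r$. If moreover $I=\bar H$ satisfies $I\cap F=0$, then $I\in\mathrm{Mf}_r(A)$ and $H_{\ge r}=I^h_{\ge r}$.

*Proof.* By (3.1), the hypotheses say that $H$ contains a marked set on $J_{\ge r}$. Lemma 1(a) gives $S=H+\langle N(J_{\ge r})\rangle$. The degree $t$ part of this equality is the first assertion. If $I\cap F=0$, then $\bar H_t\subseteq I_{\le t}\subseteq\bar H_t+F_t$ forces $\bar H_t=I_{\le t}$ for $t\geq r$, and the sum is direct. ∎

**Lemma 3 (going down).** If $r\ge\max(\rho,1)$, then $\mathrm{Mf}_r(A)=\mathrm{Mf}_{r-1}(A)$.

*Proof.* If $v\in N$ has degree $r$, then $x_1v\in N$. Otherwise quasi-stability, applied to $x_1v$, would give $v\in\mathfrak j^{\rm sat}$, and hence $v\in\mathfrak j$ because $r\geq\rho$.

Let $I\in\mathrm{Mf}_r(A)$ and $f\in R_{\le r-1}$. Write $f\equiv g+g'\pmod I$, with $g\in F_{r-1}$ and with $g'\in F$ homogeneous of degree $r$. Then $x_1g'$ lies in $F$ and is homogeneous of degree $r+1$. It is congruent to $x_1(f-g)\in R_{\le r}$, and so to an element of $F_r$. Since $I\cap F=0$, we get $g'=0$.

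Thus $R_{\le r-1}=I_{\le r-1}\oplus F_{r-1}$, and $I\in\mathrm{Mf}_{r-1}(A)$. The other inclusion is trivial. ∎

## 4. Equations, homogenization and flatness

**Proof of part 1.** Let $I\in\mathrm{Mf}_m(A)$. Then $R=I\oplus F$. By Lemma 1, $I$ is generated by a unique marked set $G$, condition (E1) holds, and $\operatorname{rem}$ is the projection along $I$. This projection maps $R_{\le t}$ into $F_t$ for $t\ge m$. So $G$ is $m$-marked and satisfies (E2).

Conversely, let $G$ be an $m$-marked set satisfying (E1) and (E2), and put $I=(G)$. Lemma 1 gives $I\cap F=0$. Condition (E2) and the degree bounds on the $\tau_p$ give the hypotheses of Lemma 2 for $H=I^h$ and $r=m$. So $I\in\mathrm{Mf}_m(A)$.

The recursion (2.1) commutes with every ring homomorphism $A\to B$. Hence (E1) and (E2) are preserved, and $IR_B\in\mathrm{Mf}_m(B)$. Here $IR_B=I\otimes_AB$, because $I$ is a direct summand of $R$. Finally, an $m$-marked set over $A$ is the same as a homomorphism $\mathbb Z[C]\to A$. It satisfies (E1) and (E2) exactly when this homomorphism kills $\mathfrak U$. ∎

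**Proof of part 2.** For a homogeneous ideal $H$, the condition $S=H\oplus\langle N(J_{\ge m})\rangle$ means that
$$H=H_{\ge m}\qquad\text{and}\qquad R_{\le t}=\bar H_t\oplus F_t\ \text{ for }t\ge m .$$
This holds for $H=I^h_{\ge m}$ with $I\in\mathrm{Mf}_m(A)$, and then $\bar H=I$. Conversely, the condition implies $\bar H\cap F=0$. So Lemma 2 gives $I=\bar H\in\mathrm{Mf}_m(A)$ and $H=I^h_{\ge m}$.

The listed polynomials lie in $I^h_{\ge m}$ and, by (3.1), form a marked set on $J_{\ge m}$. They generate by Lemma 1(c). The saturation of $I^h_{\ge m}$ is $I^h$ because $x_0$ is a nonzerodivisor modulo $I^h$. ∎

*Remark.* In [BCR, Definition 4.1], an $m$-marked set $G$ is called a marked basis if suitable multiples $x_0^{k_p}f_p^h$ belong to the marked set of an ideal $H$ as in part 2. This is equivalent to $(G)\in\mathrm{Mf}_m(A)$. One direction is the list of generators in part 2. For the other, $G\subseteq\bar H\in\mathrm{Mf}_m(A)$, so $(G)=\bar H$ by Lemma 1(c).

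**Proof of part 3.** For $t\ge m$, the module $(S/I^h)_t\cong R_{\le t}/I_{\le t}\cong F_t$ is free. The coordinate ring of the chart $x_i\neq0$ of $X_I$ is the direct limit of these modules under multiplication by $x_i$. So $X_I$ is flat.

The generators in part 2 commute with base change, and hence so does $X_I$. In particular, every fibre has Hilbert polynomial $\chi$. The map $I\mapsto X_I$ is injective because the chart $x_0\ne0$ of $X_I$ is the subscheme of $\mathbb A^n_A$ defined by $I$. ∎

## 5. Openness

Call a closed subscheme of $\mathbb P^n_A$ *marked* if it equals $X_I$ for some $I\in\mathrm{Mf}_m(A)$.

**Proposition 4.** Let $m\ge\rho-1$. Let $X\subseteq\mathbb P^n_A$ be a closed subscheme whose chart $x_0\neq0$ is flat over $A$. Let $A\to L$ be a homomorphism to a field, with kernel $\mathfrak p$. If $X_L$ is marked, then $X_{A[1/a]}$ is marked for some $a\notin\mathfrak p$.

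*Proof.* Write $X=\operatorname{Proj}S/H$ and $I=\bar H$, so that $R/I$ is flat. Write $X_L=X_{I_0}$ with $I_0\in\mathrm{Mf}_m(L)$. The ideals $HS_L$ and $I_0^h$ agree in all large degrees, so $I$ maps into $I_0$. Choose a degree $r\ge m$ in which they agree and which is at least the degree of every element of $P$. We may freely invert elements of $A\setminus\mathfrak p$.

*The monomials of $N$ span.* The finitely generated module
$$Q=R_{\le r}/(\bar H_r+F_r)$$
satisfies $Q\otimes_AL=0$, since $I_0\in\mathrm{Mf}_m(L)$. By Nakayama's lemma we may assume that $Q=0$. Lemma 2 now gives $R=I+F$.

*They are independent.* Put $Z=I\cap F$, and let $\mathfrak c\subseteq A$ be the ideal generated by all coefficients of all elements of $Z$. Then $\mathfrak c\subseteq\mathfrak p$, because $N$ is linearly independent modulo $I_0$. Since $F/Z\cong R/I$ is flat,
$$Z=Z\cap\mathfrak cF=\mathfrak cZ\subseteq\mathfrak c^2F .$$
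Hence $\mathfrak c=\mathfrak c^2$. As $A$ is Noetherian, Nakayama's lemma gives $a\in1+\mathfrak c$ with $a\mathfrak c=0$. Then $a\notin\mathfrak p$ and $aZ=0$. After inverting $a$, we have $I\cap F=0$.

Lemma 2 gives $I\in\mathrm{Mf}_r(A)$ and $X=X_I$. Repeated use of Lemma 3 gives $I\in\mathrm{Mf}_m(A)$. ∎

**Proof of part 4.** Let $m\ge\rho-1$. Independence of $m$ is Lemma 3. To prove openness, take $X\in\mathrm{Hilb}^n_\chi(A)$. We must find an open set $U\subseteq\operatorname{Spec}A$ such that, for every $A\to B$, the scheme $X_B$ is marked exactly when $\operatorname{Spec}B$ maps into $U$.

Let $U$ be the union of the principal open sets over which $X$ is marked. The corresponding maps to $M_m$ agree on overlaps, by the injectivity in part 3. They glue to a map $U\to M_m$ along which the universal family pulls back to $X_U$. So $X_B$ is marked if $\operatorname{Spec}B$ maps into $U$. Conversely, if $X_B$ is marked, then so is $X_L$ for every residue field $L$ of $B$. By Proposition 4, $\operatorname{Spec}B$ maps into $U$.

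Now let $m\le r$ be arbitrary. An ideal in $\mathrm{Mf}_r(A)$ lies in $\mathrm{Mf}_m(A)$ exactly when
$$\deg\operatorname{rem}(u)\le\max(m,\deg u)\quad\text{for every monomial }u .$$
This is the vanishing of certain coefficients, and these commute with base change. So $\mathrm{Mf}_m$ is closed in $\mathrm{Mf}_r$. Taking $r\ge\rho-1$ shows that it is locally closed in $\mathrm{Hilb}^n_\chi$. ∎

This completes the proof of the theorem.

## 6. The bound is exact

The following complement determines when the embedding is open below the bound. For strongly stable ideals, compare [LR, Theorem 3.4].

**Proposition 5.** Let $0\le m<\rho-1$ and work over a field $K$. Then $M_m$ is open in the Hilbert scheme if and only if $\mathfrak j$ contains no monomial of degree $\le\rho-2$.

*Proof.* If there is no such monomial, then $F_t=R_{\le t}$ for $t\le\rho-2$. The defining conditions in these degrees follow from $I\cap F=0$. So $\mathrm{Mf}_m=\mathrm{Mf}_{\rho-1}$, which is open.

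Otherwise, let $g\in\mathfrak j$ be a monomial of least degree, so $\deg g\le\rho-2$. By the definition of $\rho$, there is a monomial $v\in\mathfrak j^{\rm sat}\setminus\mathfrak j$ of degree $\rho-1$, and $x_iv\in\mathfrak j$ for $i=1,\dots,n$.

Over $A=K[c]$, let $I$ be the span of $g-cv$ and the monomials of $\mathfrak j$ other than $g$. Multiplying any of these by a variable gives a combination of monomials of $\mathfrak j$ of degree $>\deg g$. So $I$ is an ideal, and $R=I\oplus F$. The projection to $F$ sends $g$ to $cv$ and the other monomials of $\mathfrak j$ to $0$.

Thus $I\in\mathrm{Mf}_{\rho-1}(A)$, and a specialization of $I$ lies in $\mathrm{Mf}_m$ exactly when $c=0$. We obtain a map from $\mathbb A^1_K$ to the Hilbert scheme under which the preimage of $M_m$ is the origin. Hence $M_m$ is not open. ∎

## References

[ABRS] M. Albert, C. Bertone, M. Roggero, W. M. Seiler, *Computing Quot schemes via marked bases over quasi-stable modules*, J. Algebra 550 (2020); arXiv:1511.03547.

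[BCLR] C. Bertone, F. Cioffi, P. Lella, M. Roggero, *Upgraded methods for the effective computation of marked schemes on a strongly stable ideal*, J. Symbolic Comput. 50 (2013); arXiv:1110.0698.

[BCOS] C. Bertone, F. Cioffi, M. Orth, W. M. Seiler, *Cohen-Macaulay, Gorenstein and complete intersection conditions by marked bases*, arXiv:2410.17090.

[BCR] C. Bertone, F. Cioffi, M. Roggero, *Macaulay-like marked bases*, J. Algebra Appl. 16 (2017); arXiv:1211.7264.

[BLR] C. Bertone, P. Lella, M. Roggero, *A Borel open cover of the Hilbert scheme*, J. Symbolic Comput. 53 (2013); arXiv:0909.2184.

[CMR] M. Ceria, T. Mora, M. Roggero, *Term-ordering free involutive bases*, J. Symbolic Comput. 68 (2015).

[CR] F. Cioffi, M. Roggero, *Flat families by strongly stable ideals and a generalization of Gröbner bases*, J. Symbolic Comput. 46 (2011); arXiv:1101.2866.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

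[KY] M. Kudo, K. Yokoyama, *Specialization of Gröbner bases and a criterion for Moreno-Socías' conjecture*, arXiv:2611.39419.

[LR] P. Lella, M. Roggero, *On the functoriality of marked families*, J. Commut. Algebra 8 (2016); arXiv:1307.7657.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[S] W. M. Seiler, *A combinatorial approach to involution and δ-regularity II*, Appl. Algebra Engrg. Comm. Comput. 20 (2009).
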